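\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Monodromy Operator on the \v{C}ech Double Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\para}{\medskip\refstepcounter{satz}\thesatz\ }
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\spf}{\operatorname{Spf}}
\newcommand{\wo}{\widetilde{\omega}}

\begin{document}
\maketitle

\begin{abstract}
Gro\ss e-Kl\"onne proved that the monodromy operator $N$ on the Hyodo--Kato cohomology of a strictly semistable log scheme vanishes on the cohomology of the strata, raises the \v{C}ech filtration, and has powers given by residue maps. We give a short proof which uses neither weight filtrations nor Steenbrink complexes. On each irreducible component, the residue along that component splits the exact sequence defining $N$. The differences of these splittings form an endomorphism of the \v{C}ech double complex which induces $N$, and the theorem can be read off from it.
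\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$, and let $T$ be $\spf(W)$ with the log structure $1\mapsto 0$. Let $Y$ be a strictly semistable log scheme over $k$, with irreducible components $Y_s$ ($s\in R$). For a finite nonempty $\sigma\subset R$ put $Y_\sigma=\bigcap_{s\in\sigma}Y_s$, with the log structure induced from $Y$, and put $Y^j=\coprod_{|\sigma|=j}Y_\sigma$. The covering by the tubes of the $Y_s$ yields a spectral sequence
\begin{gather}
E_1^{jq}=H^q_{conv}(Y^{j+1}/T)\Longrightarrow H^{j+q}_{conv}(Y/T)=H^{j+q}_{crys}(Y/T)_{\mathbb Q},\tag*{$(C)_T$}
\end{gather}
and hence a descending filtration $F_C^\bullet$ of the Hyodo--Kato cohomology, the \v{C}ech filtration. The abutment is the cohomology of a logarithmic de Rham complex $\omega_Y^\bullet$. The spectral sequence comes from a resolution of $\omega_Y^\bullet$ by a double complex $B^{\bullet\bullet}$, with total complex $B^\bullet$, whose column $B^{\bullet j}$ lives on $Y^{j+1}$.

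For curves, Coleman and Iovita \cite{CI} expressed the monodromy operator $N$ through residues at the double points. The main theorem of Gro\ss e-Kl\"onne's paper \cite{GK} (3.6, 3.8 and 4.2 there) extends this to all dimensions. Our purpose is to give a simpler proof of it. With $\theta=\dlog t$ the logarithmic form coming from the base, the statement is as follows (cf.\ \ref{split}, \ref{shift}, \ref{powers}).

\medskip
{\bf Theorem:} {\it We have $N=0$ on $H^*(Y,B^{\bullet j})$ for every $j$, and
$$N(F_C^{r-1}H^*_{crys}(Y/T)_{\mathbb Q})\subset F_C^{r}H^*_{crys}(Y/T)_{\mathbb Q}$$
for every $r\ge0$. For every $i\ge0$, the power $N^i$ is induced by the morphism of complexes
$$\rho_i:\omega_Y^\bullet\longrightarrow F_C^iB^\bullet\subset B^\bullet,\qquad \rho_i(\eta)=(-1)^{i(i-1)/2}\bigl(\Res_\sigma(\eta\wedge\theta)\bigr)_{|\sigma|=i+1}.$$}

In \cite{GK} the filtration is defined on $B^\bullet$, while $N$ is represented on an analogue $A^\bullet$ of Mokrane's Steenbrink complex \cite{Mo}. Most of the work there goes into relating the two. One constructs a morphism $A^\bullet\to B^\bullet$, computes the graded pieces of the weight filtration on each stratum, and builds a triple complex resolving both $A^\bullet$ and $B^\bullet$. All these steps can be omitted, because $N$ is induced by an endomorphism of $B^\bullet$ itself. If $\iota_s$ denotes the residue along $Y_s$, this endomorphism is given on cochains of $q$-forms by
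$$(\nu b)_{s_0\ldots s_j}=(-1)^q(\iota_{s_0}-\iota_{s_1})\,b_{s_1\ldots s_j}.$$
We obtain it directly from the description of $N$ as a connecting homomorphism.

The argument has two sources. The use of the residue along one chosen component containing a stratum is taken from the proof of \cite{GK} 3.6, where it supplies a homotopy on the triple complex. The \v{C}ech computation is modelled on that of the Gauss--Manin connection by Katz and Oda \cite{KO}, who lift a vector field on the members of an open covering and contract with the differences of the lifts. We use the closed covering by components instead, on which the lifts are canonical and have zero Lie derivative. Cup product formulas for monodromy of a similar shape were found by Gross and Siebert for toric degenerations (\cite{GS} 5.1), and by Achinger and Ogus on the graded pieces of the nearby cycles filtration \cite{AO}. Among related later work we mention the rigid analytic description of $N^{\dim Y}$ in \cite{GKu}, Fujisawa's comparison of Steenbrink and \v{C}ech type complexes over $\mathbb C$ \cite{Fu}, and Gatti's residue formula for log curves in characteristic zero \cite{Ga}.

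Section 1 contains the definitions, and sections 2 and 3 the proof of the Theorem. Section 4, which is not needed for that proof, identifies the spectral sequence of $B^{\bullet\bullet}$ with the one defined by tubes and deduces the version for de Rham cohomology. No result of \cite{GK} is used. We do not treat its further results, which assume the monodromy weight conjecture.

{\it Notations:} $K_0$ is the fraction field of $W$, and $T_1$ is the reduction of $T$ modulo $p$. We let $V=\spf(W\{t\})$, with the log structure $1\mapsto t$. The tube of a subscheme $F$ of the special fibre of a $p$-adic formal scheme $\mathcal F$ is $]F[_{\mathcal F}$, and $sp$ is the specialization map. Over affine opens these tubes are quasi-Stein, so by Kiehl's Theorem B \cite{Ki} coherent sheaves on them are $sp_*$-acyclic. In particular $sp_*$ is exact on coherent sheaves.

\section{The de Rham complexes of $Y$ and of its strata}

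\para\label{setup} A log scheme $Y$ over $T_1$ is {\it strictly semistable} if Zariski locally it is strict and smooth over $\spec(k[t_1,\ldots,t_m]/(t_1\cdots t_m))$. The latter has the $t_a$ as a chart, and lies over $T_1$ via the diagonal $\mathbb N\to\mathbb N^m$. We do not assume that $Y$ is proper. We choose a total order on $R$.

Cohomology is computed with the usual embedding systems (\cite{Hy}, \cite{Mo}), obtained by taking products of local semistable liftings over $V$ and blowing up to make the diagonal exact. Thus we have an open covering $(U_h)_{h\in H}$ of $Y$ and, for each finite nonempty $G\subset H$, an exact closed immersion of $U_G=\bigcap_{h\in G}U_h$ into a formal $V$-log scheme $\mathcal K_G$, with transition maps for varying $G$. Near $U_G$ the projections of $\mathcal K_G$ to the local liftings are strict and log smooth, hence smooth. So near a point $y\in U_G$ the formal scheme $\mathcal K_G$ has \'etale coordinates over $W$
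$$(t_s)_{s\in I},\ x_1,\ldots,x_n,\qquad I=\{s\in R:\ y\in Y_s\},$$
such that the $t_s$ form a chart, $t=\prod_{s\in I}t_s$, and $t_s$ cuts out $Y_s$ on $U_G$. By exactness, $t_s$ is unique up to a unit, and the transition maps respect it up to a unit. For $s\notin I$ we put $t_s=1$ near $y$.

\para Let $\Omega^\bullet$ be the direct image under $sp$ of the de Rham complex of $]U_G[_{\mathcal K_G}$ over $K_0$ with logarithmic poles along $t=0$, and let $\mathcal O=\Omega^0$. Locally $\Omega^\bullet$ is the exterior algebra over $\mathcal O$ on the closed forms $\dlog t_s$ ($s\in I$) and $dx_l$, and
\begin{equation}\label{df}
df=\sum_{s\in I}\partial_s(f)\,\dlog t_s+\sum_l\frac{\partial f}{\partial x_l}\,dx_l,\qquad \partial_s=t_s\frac{\partial}{\partial t_s}.
\end{equation}
Let $\theta=\dlog t=\sum_{s\in I}\dlog t_s$. For finite nonempty $\sigma\subset R$, and for $?\in\{Y,\sigma\}$, put
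$$\wo_Y^\bullet=\Omega^\bullet/t\,\Omega^\bullet,\qquad \wo_\sigma^\bullet=\Omega^\bullet\Big/\sum_{s\in\sigma}t_s\Omega^\bullet,\qquad \omega_?^\bullet=\wo_?^\bullet/\theta\wedge\wo_?^{\bullet-1}.$$
As $G$ varies these are complexes of sheaves on the simplicial scheme $U_\bullet$, and $H^*(Y,-)$ will mean hypercohomology on $U_\bullet$. In \cite{GK} our $\omega_Y^\bullet$ and $\omega_\sigma^\bullet$ are called ${\bf C}\omega_Y^\bullet$ and ${\bf C}\omega^\bullet_{Y_\sigma^{|\sigma|}}$. As $\theta$ is closed and is part of a local basis of $\Omega^1$, we have exact sequences of complexes
\begin{equation}\label{ses}
0\longrightarrow\omega_?^\bullet[-1]\stackrel{\theta\wedge}{\longrightarrow}\wo_?^\bullet\longrightarrow\omega_?^\bullet\longrightarrow0.
\end{equation}
The {\it monodromy operator} $N$ on $H^*(Y,\omega_?^\bullet)$ is the connecting homomorphism of (\ref{ses}).

\para Two standard facts translate this into crystalline language. First, $H^*(Y,\omega_Y^\bullet)=H^*_{conv}(Y/T)$, and since $Y/T_1$ is log smooth, the passage from tubes to divided power envelopes identifies this group with $H^*_{crys}(Y/T)_{\mathbb Q}$ (\cite{Sh}, sections 2.3 and 3.1). Second, the Hyodo--Kato operator is the connecting homomorphism of the sequence (\ref{ses}) for $Y$ formed on divided power envelopes (\cite{HK} 3.6). The passage to envelopes respects $d$ and $\theta$, so this operator is our $N$; for the sign convention see \ref{conv}. If $Y$ is not quasi-compact, we read $H^*_{crys}(Y/T)_{\mathbb Q}$ as $H^*_{conv}(Y/T)$; the sums of sheaves below are then locally finite.

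\section{The \v{C}ech double complex and the residue splittings}

\para The {\it \v{C}ech double complex} has the terms
$$B^{qj}=\bigoplus_{s_0<\ldots<s_j}\omega^q_{\{s_0,\ldots,s_j\}}\qquad(q,j\ge0).$$
Its total complex $B^\bullet$ has the differential $D=d+(-1)^q\delta$ on $B^{qj}$, where
$$(\delta b)_{s_0\ldots s_{j+1}}=\sum_{a=0}^{j+1}(-1)^a\,b_{s_0\ldots\widehat{s_a}\ldots s_{j+1}}.$$
Restriction maps to smaller strata are omitted from the notation. We put $F_C^rB^\bullet=\bigoplus_{j\ge r}B^{\bullet j}$. Restriction to the components defines $\epsilon:\omega_Y^\bullet\to B^\bullet$. In the same way the $\wo_\sigma^\bullet$ give a complex $\widetilde B^\bullet$ and a morphism $\epsilon:\wo_Y^\bullet\to\widetilde B^\bullet$.

\begin{lem}\label{resol} The morphism $\epsilon:\omega_Y^\bullet\to B^\bullet$ is a quasiisomorphism.
\end{lem}

{\sc Proof:} We show that $0\to\omega_Y^q\to B^{q0}\to B^{q1}\to\ldots$ is exact. Since $\omega_Y^q$ is locally free over $\mathcal O/(t)$, we may take $q=0$. In local coordinates let $P=K_0[t_s:s\in I]$. The complex
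$$0\longrightarrow P/(t)\longrightarrow\bigoplus_{s_0}P/(t_{s_0})\longrightarrow\bigoplus_{s_0<s_1}P/(t_{s_0},t_{s_1})\longrightarrow\ldots$$
is a direct sum indexed by the monomials $\prod t_s^{a_s}$ not divisible by $t$. Each summand is the augmented cochain complex of the nonempty simplex $\{s:a_s=0\}$, hence is exact. Now pull back to the tube, whose local rings are flat over $P$, and apply $sp_*$.\hfill$\Box$

\medskip
We identify $H^*_{crys}(Y/T)_{\mathbb Q}$ with $H^*(Y,B^\bullet)$ through $\epsilon$. The {\it \v{C}ech filtration} $F_C^rH^*_{crys}(Y/T)_{\mathbb Q}$ is the image of $H^*(Y,F_C^rB^\bullet)$.

\begin{lem}\label{res} For $s\in\sigma$, contraction with $\partial_s$ defines an antiderivation $\iota_s$ of degree $-1$ of $\wo_\sigma^\bullet$ which does not depend on the coordinates. It commutes with the transition maps and with restriction to smaller strata, and
\begin{equation}\label{rel}
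\iota_s^2=0,\qquad \iota_sd=-d\iota_s,\qquad \iota_s(\theta\wedge\eta)=\eta-\theta\wedge\iota_s\eta.
\end{equation}
\end{lem}

{\sc Proof:} Contraction is $\mathcal O$-linear, so it passes to $\wo^\bullet_\sigma$. There $t_s=0$, so (\ref{df}) gives
$$\iota_s(df)=0\ \ (f\in\mathcal O),\qquad \iota_s(\dlog t_s)=1,\qquad \iota_s(\dlog t_{s'})=0\ \ (s'\ne s).$$
These conditions determine an $\mathcal O$-linear antiderivation. They are unaffected if some $t_{s'}$, $s'\in I$, is multiplied by a unit $u$, because $\iota_s(u^{-1}du)=0$. This gives the independence of coordinates and the compatibilities. The derivations $\iota_s^2$ and $\iota_sd+d\iota_s$ vanish on functions and on the forms $\dlog t_{s'}$ and $dx_l$, hence they are zero. The last formula holds because $\iota_s\theta=1$.\hfill$\Box$

\begin{satz}\label{split} For $s\in\sigma$ the map
$$\lambda_s:\omega_\sigma^\bullet\longrightarrow\wo_\sigma^\bullet,\qquad \lambda_s(\eta)=\iota_s(\theta\wedge\eta),$$
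is a morphism of complexes which splits {\rm(\ref{ses})}. Hence $N=0$ on $H^*(Y,\omega_\sigma^\bullet)$, and on $H^*(Y,B^{\bullet j})$ for every $j$.
\end{satz}

{\sc Proof:} Both $\theta\wedge$ and $\iota_s$ anticommute with $d$, and $\lambda_s(\eta)\equiv\eta$ modulo $\theta$ by (\ref{rel}). A split sequence of complexes has zero connecting homomorphism.\hfill$\Box$

\section{Monodromy and its powers on $B^\bullet$}

\para Let $s,s'\in\sigma$. By (\ref{rel}) the difference $\iota_s-\iota_{s'}$ anticommutes with $\theta\wedge$. It therefore acts on $\omega_\sigma^\bullet$, and again by (\ref{rel})
\begin{equation}\label{diff}
\lambda_{s'}-\lambda_s=\theta\wedge(\iota_s-\iota_{s'}).
\end{equation}
For $j\ge1$ define $\nu:B^{q,j-1}\to B^{q-1,j}$ by
$$(\nu b)_{s_0\ldots s_j}=(-1)^q(\iota_{s_0}-\iota_{s_1})\,b_{s_1\ldots s_j}.$$

\begin{satz}\label{main} The map $\nu$ is an endomorphism of the complex $B^\bullet$, and it induces $N$ on $H^*(Y,B^\bullet)=H^*_{crys}(Y/T)_{\mathbb Q}$.
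\end{satz}

{\sc Proof:} The augmentations $\epsilon$ map the sequence (\ref{ses}) for $Y$ to the exact sequence of complexes
$$0\longrightarrow B^\bullet[-1]\stackrel{\theta\wedge}{\longrightarrow}\widetilde B^\bullet\longrightarrow B^\bullet\longrightarrow0.$$
So $N$ is the connecting homomorphism of the latter. Define a termwise section $\lambda:B^\bullet\to\widetilde B^\bullet$ by using on each stratum the splitting of its first index:
$$(\lambda b)_{s_0\ldots s_j}=\lambda_{s_0}(b_{s_0\ldots s_j}).$$
It commutes with $d$ by \ref{split}. All faces of $(s_0,\ldots,s_j)$ begin with $s_0$, except for $(s_1,\ldots,s_j)$. Hence
$$(\delta\lambda b-\lambda\delta b)_{s_0\ldots s_j}=(\lambda_{s_1}-\lambda_{s_0})\,b_{s_1\ldots s_j},$$
and by (\ref{diff}) we obtain
\begin{equation}\label{key}
D\lambda-\lambda D=\theta\wedge\nu.
\end{equation}
The left hand side anticommutes with $D$, and so does the injective map $\theta\wedge$. Thus $\nu$ commutes with $D$. Identity (\ref{key}) carries over to the Godement complexes which compute hypercohomology. There it says that a cocycle $b$ has the lift $\lambda b$, with coboundary $\theta\wedge\nu b$. This means $N[b]=[\nu b]$.\hfill$\Box$

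\begin{kor}\label{shift} $N(F_C^{r-1}H^*_{crys}(Y/T)_{\mathbb Q})\subset F_C^{r}H^*_{crys}(Y/T)_{\mathbb Q}$ for all $r\ge0$.
\end{kor}

{\sc Proof:} $\nu$ maps $F_C^{r-1}B^\bullet$ into $F_C^rB^\bullet$.\hfill$\Box$

\para\label{Res} For $\sigma=\{s_0<\ldots<s_i\}$ let $\Res_\sigma:\wo_Y^{q+1}\to\wo_\sigma^{q-i}$ be the Poincar\'e residue. In coordinates it is the $\mathcal O$-linear map which sends a basis form $\xi\wedge\dlog t_{s_i}\wedge\ldots\wedge\dlog t_{s_0}$ to $\xi$, and which kills the basis forms lacking one of the factors $\dlog t_s$, $s\in\sigma$. Moving $i+1$ contractions past $\xi$ gives the sign $(-1)^{(i+1)(q-i)}=(-1)^{(i+1)q}$. Thus $\Res_\sigma=(-1)^{(i+1)q}\iota_{s_0}\cdots\iota_{s_i}$, and in particular $\Res_\sigma$ is independent of the coordinates.

\begin{satz}\label{powers} For $i\ge0$ the operator $N^i$ is induced by the morphism of complexes $\rho_i=\nu^i\epsilon:\omega_Y^\bullet\to F_C^iB^\bullet\subset B^\bullet$. For $\eta\in\omega_Y^q$ and $\sigma=\{s_0<\ldots<s_i\}$, the $\sigma$-component of $\rho_i(\eta)\in B^{q-i,i}$ is the class modulo $\theta$ of
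$$(-1)^{iq-i(i-1)/2}\,\iota_{s_0}\cdots\iota_{s_i}(\theta\wedge\eta)=(-1)^{i(i-1)/2}\Res_\sigma(\eta\wedge\theta).$$
\end{satz}

{\sc Proof:} The first assertion follows from \ref{main}, and the two displayed expressions agree by \ref{Res}. We prove the formula by induction on $i$. For $i=0$ it says $\lambda_{s_0}(\eta)\equiv\eta$ modulo $\theta$. For $i\ge1$ we apply $\nu$ to $\rho_{i-1}(\eta)\in B^{q-i+1,i-1}$. This contributes the sign $(-1)^{q-i+1}$, and since $\iota_{s_1}^2=0$ we have
$$(\iota_{s_0}-\iota_{s_1})\,\iota_{s_1}\cdots\iota_{s_i}(\theta\wedge\eta)=\iota_{s_0}\iota_{s_1}\cdots\iota_{s_i}(\theta\wedge\eta).$$
The exponents of the signs add up to $q+(q-1)+\ldots+(q-i+1)=iq-i(i-1)/2$.\hfill$\Box$

\medskip
This completes the proof of the Theorem of the introduction.

\para\label{conv} Remarks. (1) We write $\theta$ on the left in (\ref{ses}), so that $\nu$ and $\rho_i$ commute with the differentials. Writing it on the right multiplies $N$ on $H^n$ by $(-1)^n$, and $\rho_i$ on $q$-forms by $(-1)^{iq}$. With this change, \ref{powers} is the formula in the proof of \cite{GK} 4.2, including its sign.

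(2) In \cite{GK} 3.5 the operator on $H^*(Y,\omega_\sigma^\bullet)$ is introduced through a double complex $C^{ab}=\wo_\sigma^{a+b+1}/P_b$, where $P_\bullet$ is the weight filtration and the differentials are $(-1)^bd$ and $\wedge\theta$. Up to sign it is represented by the map $\omega_\sigma^q\to C^{q-1,1}$, $\eta\mapsto\eta\wedge\theta$. Its vanishing in this form also follows at once from \ref{split}. Indeed, view $\lambda_s$ as a map $\omega_\sigma^q\to C^{q-1,0}$ and let $D_C$ be the total differential. Then $D_C\lambda_s\eta-\lambda_sd\eta=\eta\wedge\theta$.

\section{Tubes and liftings to mixed characteristic}

\para Define $\widehat\omega_\sigma^\bullet$ like $\omega_Y^\bullet$, but with the tube $]U_G\cap Y_\sigma[_{\mathcal K_G}$ in place of $]U_G[_{\mathcal K_G}$. It computes $H^*_{conv}(Y_\sigma/T)$, and $(C)_T$ is by definition the spectral sequence of the \v{C}ech double complex formed from the $\widehat\omega_\sigma^\bullet$. Setting $t_s=0$ for $s\in\sigma$ gives maps $\widehat\omega_\sigma^\bullet\to\omega_\sigma^\bullet$. They are compatible with restrictions, with the augmentations from $\omega_Y^\bullet$, and with the sequences (\ref{ses}) and their analogues for $\widehat\omega_\sigma^\bullet$. The next statement, which is \cite{GK} 1.8(ii), therefore identifies $(C)_T$ with the spectral sequence of $(B^\bullet,F_C^\bullet)$, compatibly with $N$. It too can be proved by a contraction.

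\begin{pro}\label{tube} The map $\widehat\omega_\sigma^\bullet\to\omega_\sigma^\bullet$ is a quasiisomorphism.
\end{pro}

{\sc Proof:} We take sections over a small affine neighbourhood of a point of $U_G\cap Y_\sigma$, with coordinates as in \ref{setup}, and write $I=\{1,\ldots,m\}$ and $\sigma=\{1,\ldots,e\}$. Let $\mathcal Z\subset\mathcal K_G$ be given by $t_1=\ldots=t_e=0$. Both $\mathcal K_G$ and $\mathcal Z\times\widehat{\mathbb A}^e$ are \'etale over the coordinate space, and they agree over $t_1=\ldots=t_e=0$. So their completions along $\mathcal Z$ are isomorphic, compatibly with the coordinates. It follows that
$$]U_G\cap Y_\sigma[_{\mathcal K_G}\ \cong\ ]U_G\cap Y_\sigma[_{\mathcal Z}\times\Delta^e,$$
where $\Delta^e$ is the open unit polydisk with coordinates $t_1,\ldots,t_e$. Let $E$ be the ring of functions on this space. For $a\le e$ the operator $\partial_a$ is bijective on $t_aE$: its inverse divides the coefficient of $t_a^l$ by $l$, which preserves convergence on the open disk. Both $\partial_a$ and its inverse commute with multiplication by $t_b$ for $b\ne a$.

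Let $\Lambda^\bullet$ be the exterior $K_0$-algebra on the $\dlog t_s$ and $dx_l$, taken modulo $\theta$. Our map is the surjection $E/(t)\otimes\Lambda^\bullet\to E/(t_1,\ldots,t_e)\otimes\Lambda^\bullet$. The chain of ideals
$$(t_1,\ldots,t_e)\supset\ldots\supset(t_1,t_2)\supset(t_1)\supset(t_1t_2)\supset\ldots\supset(t_1\cdots t_m)=(t)$$
filters its kernel by subcomplexes. For each successive quotient $M$ of this chain there are indices $a,b$ such that $\partial_a$ is bijective on $M$ and $\partial_b$ is zero on $M$. Namely, for
$$M=(t_1,\ldots,t_a)/(t_1,\ldots,t_{a-1})=(t_a)/(t_at_1,\ldots,t_at_{a-1})\qquad(2\le a\le e)$$
take $b=1$, and for
$$M=(t_1\cdots t_{b-1})/(t_1\cdots t_b)\qquad(2\le b\le m)$$
take $a=1$. The contraction $h$ with $\partial_a-\partial_b$ kills $\theta$, so it acts on $M\otimes\Lambda^\bullet$. By Cartan's formula $dh+hd=(\partial_a-\partial_b)\otimes1$, which is bijective. Hence each $M\otimes\Lambda^\bullet$ is acyclic, and so is the kernel.\hfill$\Box$

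\para Let $K/K_0$ be finite and totally ramified. Let $X$ be a proper strictly semistable formal $\mathcal O_K$-scheme with special fibre $Y$ and rigid generic fibre $X_K$. The covering of $X_K$ by the $]Y_s[_X$ gives a spectral sequence
\begin{gather}
E_1^{jq}=H^q_{dR}(]Y^{j+1}[_X)\Longrightarrow H_{dR}^{j+q}(X_K)\tag*{$(C)_S$}
\end{gather}
and a filtration $F_C^\bullet H^*_{dR}(X_K)$. By \cite{GKf} 3.8 and 3.9, the Hyodo--Kato isomorphism attached to a uniformizer of $K$ is the abutment of an isomorphism of spectral sequences $(C)_S\cong(C)_T\otimes_{K_0}K$. The operator $N$ on $H^*_{dR}(X_K)$ is defined by transport along it. We recover \cite{GK} 7.4 and the accompanying residue formula.

\begin{kor} The operator $N$ on $H^*_{dR}(X_K)$ extends to an endomorphism of $(C)_S$ which is zero on all $E_1$-terms. It maps $F_C^{r-1}H^*_{dR}(X_K)$ into $F_C^rH^*_{dR}(X_K)$, and $N^i$ is the residue map $H^*_{dR}(X_K)\to F_C^iH^*_{dR}(X_K)$ induced by $\rho_i$, followed by the inclusion.
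\end{kor}

{\sc Proof:} The filtered endomorphism $\nu$ is zero on the graded pieces of $B^\bullet$. By \ref{tube} it acts on $(C)_T$, hence on $(C)_S$. Now apply \ref{main}, \ref{shift} and \ref{powers}.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AO}{\it P. Achinger and A. Ogus}, Monodromy and log geometry, Tunisian J. Math. {\bf 2} (2020), 455--534; arXiv:1802.02234
\bibitem{CI}{\it R. Coleman and A. Iovita}, The Frobenius and monodromy operators for curves and abelian varieties, Duke Math. J. {\bf 97} (1999), 171--215
\bibitem{Fu}{\it T. Fujisawa}, Polarizations on limiting mixed Hodge structures, J. Singul. {\bf 8} (2014), 146--193
\bibitem{Ga}{\it P. Gatti}, An algebraic description of the monodromy of log curves, arXiv:1810.11627
\bibitem{GS}{\it M. Gross and B. Siebert}, Mirror symmetry via logarithmic degeneration data II, J. Algebraic Geom. {\bf 19} (2010), 679--780; arXiv:0709.2290
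\bibitem{GKf}{\it E. Gro\ss e-Kl\"onne}, Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space, J. Algebraic Geom. {\bf 14} (2005), 391--437; arXiv:1408.3346
\bibitem{GK}{\it E. Gro\ss e-Kl\"onne}, The \v{C}ech filtration and monodromy in log crystalline cohomology, Trans. Amer. Math. Soc. {\bf 359} (2007), 2945--2972; arXiv:1408.3356 (whose numbering we follow)
\bibitem{GKu}{\it E. Gro\ss e-Kl\"onne}, On the $p$-adic cohomology of some $p$-adically uniformized varieties, arXiv:1408.3365
\bibitem{Hy}{\it O. Hyodo}, On the de Rham--Witt complex attached to a semi-stable family, Compositio Math. {\bf 78} (1991), 241--260
\bibitem{HK}{\it O. Hyodo and K. Kato}, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque {\bf 223} (1994), 221--268
\bibitem{KO}{\it N. Katz and T. Oda}, On the differentiation of De Rham cohomology classes with respect to parameters, J. Math. Kyoto Univ. {\bf 8} (1968), 199--213
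\bibitem{Ki}{\it R. Kiehl}, Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie, Invent. Math. {\bf 2} (1967), 256--273
\bibitem{Mo}{\it A. Mokrane}, La suite spectrale des poids en cohomologie de Hyodo--Kato, Duke Math. J. {\bf 72} (1993), 301--337
\bibitem{Sh}{\it A. Shiho}, Crystalline fundamental groups II. Log convergent cohomology and rigid cohomology, J. Math. Sci. Univ. Tokyo {\bf 9} (2002), 1--163
\end{thebibliography}
\end{document}
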